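\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fY}{{\mathfrak Y}}
\newcommand{\tB}{\widetilde{\mathfrak B}}
\newcommand{\tX}{\widetilde{\mathfrak X}}
\newcommand{\tY}{\widetilde{\mathfrak Y}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\val}{{\rm val}}
\newcommand{\df}{{\rm def}}

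\begin{document}

\title[The Picard group of the Schneider--Teitelbaum disc]{The Picard group of the Schneider--Teitelbaum form of the open disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L\neq\bbQ_p$ be a finite extension of $\bbQ_p$. The character
variety of its ring of integers is a form of the open unit disc,
exhausted by wildly ramified forms of affinoid discs. We determine its
Picard group over any finite extension of $L$: it is a countably
infinite product of copies of $\bbZ_p$, and the closed points are
linearly independent in it. The main step is a theorem of Lefschetz
type. Every cyclic \'etale covering of degree $p$ of the character
variety extends to the ambient polydisc.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an extension of $\bbQ_p$ of finite degree $d\geq 2$, let $o$
be its ring of integers and let $K$ be a finite extension of $L$. The
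continuous characters of the additive group $o$ are the points of a
$d$-dimensional open polydisc $\fB$ over $K$. The locally $L$-analytic
ones form a closed curve $\fX\subset\fB$, the {\it character variety} of
P. Schneider and J. Teitelbaum \cite{ST}. Its ring of functions is the
locally analytic distribution algebra $D(o,K)$. The curve $\fX$ becomes
an open disc over $\mathbb C_p$, but over no finite extension of $K$. In
this paper we compute its Picard group.

\vskip8pt

Tamely ramified forms of a disc are again discs. This is due to A.
Ducros for open discs \cite{Ducros} and to T. Schmidt for closed discs
\cite{SchmidtForms}. Schmidt also constructs wildly ramified forms of the
closed disc. For those with geometrically reduced graded reduction he
describes the Picard group by logarithmic derivatives and gives a
condition for it to be cyclic. The wild form which matters most in
applications is $\fX$, whose Picard group is the group of finitely
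generated nonzero ideals of $D(o,K)$ up to isomorphism. The study of
this group was proposed by Teitelbaum, cf. the introduction of
\cite{SchmidtPic}. In that article Schmidt writes $\fX$ as a union of
forms $\fX_n$ of closed discs, proves that $\Pic(\fX)$ is the inverse
limit of the finite groups $\Pic(\fX_n)$, and shows that the origin has
infinite order. He leaves the structure of the group open. We prove
(Thm. \ref{thm-main}) that there is an isomorphism of topological groups
$$\Pic(\fX)\;\simeq\;\prod_{\bbN}\bbZ_p$$
and that the natural map
$$\bigoplus_{x\in\fX}\bbZ_p\longrightarrow\Pic(\fX)$$
from the free $\bbZ_p$-module on the closed points is injective. There is
no restriction on $p$, on $K$ or on the ramification of $L$. In
particular, a finitely generated ideal of $D(o,K)$ is principal as soon
as one of its powers is. It also follows that every finite abelian
$p$-group is a quotient of $\Pic(\fX_n)$ for large $n$. So over a fixed
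$p$-adic field the Picard groups of wild forms of closed discs have
unbounded rank and exponent.

\vskip8pt

The hard part is the absence of torsion. It cannot be seen on any one
$\fX_n$, where all classes are torsion. We deduce it from the following
result (Thm. \ref{thm-lefschetz}): the restriction map
$$H^1_{\text{\'et}}(\fB,\bbZ/p)\longrightarrow
H^1_{\text{\'et}}(\fX,\bbZ/p)$$
is surjective. The corresponding comparison in degree zero, between the
bounded functions on $\fB$ and on $\fX$, is the subject of a question of
K. Ardakov and L. Berger \cite{AB}. It has recently been taken up by
Berger, J. Sprang and R. Steingart \cite{BSS} and by U. Colovi\'c
\cite{Colovic}. We do not use the results of these papers.

\vskip8pt

Here is an outline of the proof. The universal cover of the group $\fX$
tilts to a perfected open disc in characteristic $p$. There a cyclic
covering has an equation $z^p-z=f$ with a bounded power series $f$. A
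perfect Banach algebra $R$ of translation operators acts on the bounded
functions of this disc, and the functions killed by a certain ideal
$J\subset R$ extend to the polydisc. The Galois group moves a torsion
point of $\fX$ along the cyclic group which it generates. Together with
a count of zeros, this shows that a function which is nearly Galois
invariant is nearly killed by $J$. We cannot apply this to $f$, which is
invariant only up to expressions $h^p-h$. We apply it to the higher
derivatives of the multivalued function $z$. It turns out that every
operator in $J$ makes $z$ single valued and bounded. Since $J$ is closed
under $p$-th roots, the Hahn--Banach theorem then produces a single
valued function $b$ on which $J$ acts as it does on $z$. The equation
for $z-b$ extends to the polydisc. The use of an idempotent ideal in
this way is modelled on almost ring theory \cite{GR}.

\vskip8pt

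Our isomorphism is not canonical. We do not exhibit a topological basis
of $\Pic(\fX)$, and we do not compute the orders of the groups
$\Pic(\fX_n)$.

\vskip8pt

The classical results from nonarchimedean analysis which we need are
stated in an appendix.

\section{The character variety and its tilt}

We put $C=\mathbb C_p$, with $|p|=p^{-1}$, and $G=\Gal(\bar K/K)$. The
cyclotomic character is denoted by $\chi$. For a finite extension $E$ of
$\bbQ_p$ we write $E_m=E(\mu_{p^m})$. Let $\pi$ be a uniformizer of $L$
and $q$ the cardinality of $o/\pi$.

\subsection{Forms of discs}\label{subsec-forms}

For $a\in o$ let $\delta_a\in\cO(\fB)$ be the function which evaluates a
character at $a$. If $a$ runs through a $\bbZ_p$-basis of $o$, the
$\delta_a-1$ are coordinates on $\fB$. The closed subgroup $\fX$ contains
all characters of finite order.

Let $\cG$ be the Lubin--Tate group with $[\pi](Z)=\pi Z+Z^q$. By
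\cite[\S3]{ST} the $o$-module object $\fX_C$ is isomorphic to the open
unit disc with coordinate $Z$ and group law $\cG$. We use this as an
identification. Then $\delta_a\in 1+Zo_C[[Z]]$, and the semilinear action
of $G$ on $\cO(\fX_C)$ is given by
$$g(Z)=[\tau(g)](Z)$$
for a continuous character $\tau:G\to o^\times$.

\vskip8pt

The following facts are proved in \cite{SchmidtPic}. The curve $\fX$ is
the increasing union of affinoids $\fX_n$, its intersections with closed
polydiscs around the origin whose radii increase strictly to $1$. Over
$C$ the affinoid $\fX_n$ is a disc $|Z|\leq\rho_n$. It becomes isomorphic
to a closed disc over a finite Galois extension of $K$. The groups
$\Pic(\fX_n)$ are finite, and
\begin{equation}\label{equ-limit}
\Pic(\fX)=\varprojlim_n\Pic(\fX_n).
\end{equation}

\begin{lemma}\label{lem-prop}
The $\Pic(\fX_n)$ are $p$-groups and the transition maps are surjective.
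\end{lemma}
\begin{proof}
Choose a finite Galois extension $K'/K$ over which $\fX_n$ is the closed
unit disc. Its ring of functions over $K'$ is principal. The unit group
of this ring is $K'^\times\times U$, where $U$ consists of the units with
value $1$ at the origin. Galois descent and Hilbert 90 give
$\Pic(\fX_n)=H^1(\Gal(K'/K),U)$, and $U$ is a $\bbZ_p$-module. The
transition maps are surjective because each group is generated by closed
points.
\end{proof}

\subsection{Universal covers}\label{subsec-tilt}

For the material of this subsection see \cite{ScholzePerf},
\cite[\S3.1]{SW} and \cite[Ch. 4]{FF}. Let $F=C^\flat$ be the tilt of
$C$. It is a complete algebraically closed field of characteristic $p$
with a continuous action of $G$. Fix $\varpi\in F$ with $|\varpi|=|p|$.
The multiplicative map $x\mapsto x^\sharp$ induces an equivariant
isomorphism $o_F/\varpi=o_C/p$. We also fix
$\epsilon=(1,\zeta_p,\zeta_{p^2},\ldots)\in F$ with $\zeta_p\neq 1$.

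Let $\tX\subset\tB$ be the inverse limits of $\fX_C\subset\fB_C$ under
multiplication by $p$. These are perfectoid spaces. The choice of
$\epsilon$ identifies the common Tate module of $\fX$ and $\fB$ with
$\Pi=\Hom(o,\bbZ_p)$. The maps $\tX\to\fX$ and $\tB\to\fB$ are
pro-\'etale torsors under
$$\Sigma=\Pi\rtimes G.$$
The vector space $V=\Pi[1/p]=\Hom_{\bbQ_p}(L,\bbQ_p)$ is a subgroup of
$\tX(C)$, and $G$ acts on it through $\chi$.

\vskip8pt

We may equally form $\tX$ with multiplication by $\pi$. Let $Z_n$ be the
coordinate on the $n$-th layer. Since $Z_n\equiv Z_{n+1}^q$ mod $\pi$,
the sequence $(Z_n \bmod\pi)_n$ is a function $T$ on the tilt
$\tX^\flat$. It identifies $\tX^\flat$ with the perfection of the open
unit disc $D$ over $F$. The group law on $D$ is the reduction of $\cG$
mod $\pi$. We write it as $+$ on points and as $\oplus$ on coordinates.
The group $\Sigma$ acts on $D$ itself: $\Pi$ acts by translations, and
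$g(T)$ is the reduction of $[\tau(g)](T)$. For a function $f$ we have
\begin{equation}\label{equ-galois}
g(f(v))=(gf)(\chi(g)v)\qquad(g\in G,\ v\in V).
\end{equation}
For $x\in D(F)$ put $\val(x)=-\log_p|T(x)|$. Then
$\val(x-y)=-\log_p|T(x)-T(y)|$. The units of $o$ preserve $\val$, and
$\val(\pi x)=q\,\val(x)$. In particular $\val(px)=p^d\val(x)$.

\vskip8pt

For $j\geq 0$ let
$$N_j=o_F[[T^{1/p^j}]][1/\varpi],$$
and let $N$ be the completion of $\bigcup_jN_j$ for the supremum norm
$\|\cdot\|$. This norm is multiplicative. The ring $N$ is a perfect
subring of $\cO(\tX^\flat)$. The group $G$ and the translations by points
of $D(F)$ act isometrically on each $N_j$. For $f\in N_0$ we have
\begin{equation}\label{equ-lip}
|f(x)-f(y)|\leq\|f\|\,p^{-\val(x-y)}.
\end{equation}
The reduction of $[p](T)$ is the $p^d$-th power of a coordinate on $D$.
Hence $f\mapsto f\circ[p]$ maps $N_{j+d}$ isometrically onto $N_j$.

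On $\tB$ the function $\delta_a$ is defined for every $a\in L$. Let
$e_a=(\delta_a,\delta_{a/p},\ldots)\in\cO(\tB^\flat)$. It is fixed by
$G$, and
$$e_a(x+v)=\epsilon^{v(a)}e_a(x)\qquad(v\in V).$$
The unit ball of $N$ is the inverse limit under Frobenius of
$\bigcup_n(o_C/\pi)[[Z_n]]$. So the restriction of $e_a$ to $\tX^\flat$
lies in $N$.

\begin{lemma}\label{lem-constant}
A function $u\in N$ which is invariant under an open subgroup of $\Pi$ is
constant.
\end{lemma}
\begin{proof}
We may assume that $u(0)=0$ and that the subgroup is $p^j\Pi$. The
functions $(u^{1/p^i})^\sharp$ on $\tX$ are invariant under $p^j\Pi$. By
\cite[Cor. 6.19]{ScholzeHodge} they are rigid analytic functions on the
open disc $\tX/p^j\Pi\simeq\fX_C$. Thus $u^\sharp$ vanishes at the origin
of this disc and has $p^i$-th roots on it for all $i$. It is therefore
zero.
\end{proof}

\subsection{Artin--Schreier equations}

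Let $\fY$ be $\fX$ or $\fB$. A {\it datum} on $\fY$ consists of a
function $f\in\cO(\tY^\flat)$ and a cocycle
$h:\Sigma\to\cO(\tY^\flat)$, continuous for the topology of uniform
convergence on affinoids, such that
\begin{equation}\label{equ-datum}
\sigma f-f=h_\sigma^p-h_\sigma\qquad(\sigma\in\Sigma).
\end{equation}
The equation $z^p-z=f$ and the rule $\sigma z=z+h_\sigma$ define a
$\bbZ/p$-torsor on $\tY^\flat$ with a continuous action of $\Sigma$.
Finite \'etale coverings are invariant under tilting and descend along
pro-\'etale torsors \cite[Prop. 9.7, Lem. 15.6]{ScholzeDiamonds}. So a
datum defines a $\bbZ/p$-torsor on $\fY$. Replacing $z$ by $z-b$, with
$b\in\cO(\tY^\flat)$, shows that
\begin{equation}\label{equ-change}
(f-b^p+b,\ h_\sigma-\sigma b+b)
\end{equation}
defines the same torsor.

\begin{prop}\label{prop-bounded}
Every $\bbZ/p$-torsor on $\fX$ is defined by a datum with $f\in N_0$ and
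$h_\sigma\in N_0$. Moreover $\|h_\sigma\|\leq\max(1,\|f\|)$.
\end{prop}
\begin{proof}
Pull the torsor back to $\tX$ and tilt it. Perfection does not change
finite \'etale coverings, so we get a $\Sigma$-equivariant torsor on $D$.
Since $H^1(D,\cO)=0$, it comes from a datum with $f,h_\sigma\in\cO(D)$.
By (\ref{equ-datum}) it suffices to arrange that $f$ is bounded.

We first show that the torsor splits on all balls in $D$ of some fixed
radius $r_0>0$. On a disc $|Z|\leq\rho$ in $\fX_C$, with $\rho\in p^{\bbQ}$
and $\rho\geq p^{-1}$, the original torsor is obtained by extracting a
$p$-th root of a unit $u$. If $|Z(x)-Z(y)|\leq p^{-4}$, then
$|u(x)/u(y)-1|\leq p^{-3}$. So the torsor splits on every coset of the
subgroup $|Z|\leq p^{-4}$. The inverse image of this subgroup in $\tX$
contains a ball $|T|\leq r_0$, and this $r_0$ will do.

Write $f=\sum a_mT^m$. Replace each term by its $p^i$-th root, where
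$i=i(m)\geq 0$ is minimal such that $|a_m|^{1/p^i}\leq 2$ or
$p\nmid m/p^i$. This is a change (\ref{equ-change}) with
$$b=\sum_m\sum_{l=1}^{i(m)}(a_mT^m)^{1/p^l},$$
and we must check convergence. For the indices which occur,
$p^{l-1}<\log_2|a_m|=o(m)$. So $m/p^l\to\infty$ uniformly in $l$. If
$\rho<\rho'<1$ and $m$ is large, the corresponding term has norm at most
$\rho'^{\,m/p^l}$ on $|T|\leq\rho$. Hence $b\in\cO(D)$. We may thus assume
that $|a_m|\leq 2$ whenever $p\mid m$.

Suppose that $f$ is now unbounded. Choose $\rho\in p^{\bbQ}$ with
$r_0\leq\rho<1$ such that the maximum $B$ of $|f|$ on $|T|\leq\rho$
exceeds $2$ and $1/r_0$. It is the norm of a term with $p\nmid m$. So
there is $c\in F$ with $|c|\leq\rho$ at which the derivative of $f$ has
absolute value $B/\rho$. Write $f(c+Y)-f(c)=\sum_{m\geq1}c_mY^m$. Then
$|c_1|=B/\rho$ and $|c_m|\leq B/\rho^m$. Up to a constant, a formal
solution of $z^p-z=f(c+Y)$ equals $-\sum_{i\geq0}(\sum_mc_mY^m)^{p^i}$.
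Its coefficient at $Y^{p^j}$ is
$$-\sum_{i=0}^{j}c_{p^{j-i}}^{\,p^i}.$$
The term $i=j$ strictly dominates and has absolute value $(B/\rho)^{p^j}$.
So the solution diverges on $|Y|\leq r_0$, a contradiction.
\end{proof}

\section{Translation operators}

\subsection{A maximum principle}

The norm of a bounded power series can be read off at the $p$-power
roots of unity. This goes back to J. Fresnel and B. de Mathan \cite{FdM},
and Berger \cite{Berger} treats the torsion points of Lubin--Tate groups.
We need a version in which the points are confined to a narrow cone in
$V$.

\begin{prop}\label{prop-cone}
Let $S\subset V$ be compact, open and nonempty. For $f\in N_0$ one has
$$\limsup_{m\to\infty}\ \sup_{v\in p^{-m}S}|f(v)|=\|f\|.$$
\end{prop}
\begin{proof}
Let $f\neq0$, and let $y$ run through its zeros in $D(F)$, with
multiplicity. Write $|f|_{x,s}$ for the supremum of $|f|$ on the ball
$\val(\,\cdot-x)\geq s$. The Newton polygon of $f$ at $x$ gives
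\begin{equation}\label{equ-jensen}
\log_p\|f\|-\log_p|f|_{x,s}=\sum_y\min(\val(y-x),s).
\end{equation}
Let $n(s)$ be the number of zeros with $\val(y)\geq s$. Taking $x=0$ shows
that $\int_0^1n(s)\,ds<\infty$. The minimum of $\val$ on $p^{-m}S$ is
$s_m=s_0p^{-dm}$. Since $n(s)$ is nonincreasing, we obtain
\begin{equation}\label{equ-blaschke}
\sum_m s_m\,n(s_m)<\infty,\qquad
\lim_{m\to\infty}\sum_{\val(y)<s_m}\val(y)=0.
\end{equation}

Suppose that there is $\eta>0$ with $|f|\leq p^{-\eta}\|f\|$ on $p^{-m}S$
for all large $m$. By (\ref{equ-lip}) and (\ref{equ-jensen}),
$$\eta\leq\sum_y\min(\val(y-v),\eta)\qquad(v\in p^{-m}S).$$
We average this over $v$ with respect to Haar measure. The space $V$ is
one-dimensional over $L$, and $\val(\pi v)=q\,\val(v)$. So the subgroup
$\{v\in V:\val(v)\geq s\}$ has measure $O(1/s)$. It follows that, for any
$y$, the proportion of those $v\in p^{-m}S$ with $\val(y-v)\geq s$ is at
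most $c\,s_m/s$, with $c$ depending only on $S$. The average of the term
belonging to $y$ is therefore at most
$$\int_0^\eta\min(1,c\,s_m/s)\,ds\leq c'm\,s_m$$
for $m\geq 1$, with $c'$ independent of $y$ and $m$. If $\val(y)<s_m$, the
term is at most $\val(y)$ for every $v$. Hence
$$\eta\leq c'm\,s_m\,n(s_m)+\sum_{\val(y)<s_m}\val(y)$$
for all large $m$. Since $\sum1/m$ diverges, this contradicts
(\ref{equ-blaschke}).
\end{proof}

Fix a $\bbZ_p$-basis $t_1,\ldots,t_d$ of $\Pi$, and put
$V_0=\bigoplus_i\bbZ[1/p]\,t_i$. This is a countable dense subgroup of $V$.

\begin{cor}\label{cor-sup}
For $f\in N$ one has $\|f\|=\sup_{v\in V_0}|f(v)|$.
\end{cor}
\begin{proof}
For $f\in N_j$ apply the proposition to $f^{p^j}$. Then pass to uniform
limits.
\end{proof}

\subsection{Measures and their annihilator}

Let $R$ be the Banach algebra of series
$$r=\sum_{v\in V_0}r_vU^v,\qquad r_v\in F,\quad r_v\to0,$$
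with $U^vU^w=U^{v+w}$ and $\|r\|=\max|r_v|$. It is a perfect ring with a
multiplicative norm. We let $U^v$ act on $N$ by $(U^vf)(x)=f(x+v)$. Then
$N$ and all $N_j$ are $R$-modules, and $\|rf\|\leq\|r\|\,\|f\|$. We have
$re_a=\hat r(a)e_a$, where
$$\hat r(a)=\sum_vr_v\,\epsilon^{v(a)}\qquad(a\in L).$$

Fix $k\geq0$ such that
\begin{equation}\label{equ-k}
\val(v)\geq p^2\quad\text{for all }v\in p^k\Pi,
\end{equation}
and put $\Lambda=p^{-k}o$. We define the closed ideal
$$J=\{r\in R:\ \hat r(a)=0\text{ for all }a\in\Lambda\}.$$
It is stable under $p$-th roots, so $J=J^2$. It kills the constant
functions because $0\in\Lambda$. These two properties give the following
principle, which we shall use twice:
\begin{equation}\label{equ-principle}
\text{if $f\in N$ and $Jf\subseteq F$, then $Jf=0$.}
\end{equation}
Let $R_i\subset R$ consist of the series supported on $\bbZ[1/p]\,t_i$,
and let $J_i=J\cap R_i$. We write $C^0$ for spaces of continuous
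functions.

\begin{lemma}\label{lem-fourier}
The map $R\to C^0(\Lambda,F)$, $r\mapsto\hat r$, has a continuous linear
section. There is a constant $c_1$ such that every $r\in J$ is a
convergent sum of elements $U^vs$, where $v\in V_0$, $s$ lies in some
$J_i$, and $\|s\|\leq c_1\|r\|$.
\end{lemma}
\begin{proof}
The $p^kt_i$ identify $\Lambda$ with $\bbZ_p^d$. Our map is then the
completed tensor product of $d$ maps $R_i\to C^0(\bbZ_p,F)$ with kernels
$J_i$. Modulo $\varpi$, the images of the monomials of $R_i$ are the
functions $x\mapsto\zeta^x$ with $\zeta\in\mu_{p^\infty}$. Let
$\phi\in C^0(\bbZ_p,o_F)$. By Thm. \ref{thm-fdm} we can write
$\varpi^{1/2}\phi=\hat r+\varpi\phi_1$ with $r\in R_i$, $\|r\|\leq1$ and
$\phi_1\in C^0(\bbZ_p,o_F)$. Iteration shows that $\varpi^{1/2}\phi$ is the
image of an element of norm $\leq1$. Lifting an orthonormal basis, we get a
continuous section for each $i$, and hence one for the tensor product.

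Let $P_i$ be the resulting projector of $R_i$, whose kernel is $J_i$. We let
it act on the $i$-th tensor factor of $R$. If $r\in J$, then
$P_1\cdots P_d\,r=0$, so
$$r=\sum_{i=1}^d(1-P_i)P_1\cdots P_{i-1}\,r.$$
Expand the $i$-th summand in the monomials of the other $d-1$ factors. Its
coefficients lie in $J_i$, tend to zero, and are bounded by a fixed
multiple of $\|r\|$.
\end{proof}

Let $a_1,\ldots,a_d$ be a basis of $\Lambda$ and put
$$\cA=o_F[[e_{a_1}-1,\ldots,e_{a_d}-1]][1/\varpi]\subset\cO(\tB^\flat).$$
This Banach algebra consists of the functions $\int_\Lambda e_a\,d\mu(a)$,
where $\mu$ is a bounded $F$-valued measure on $\Lambda$. It is stable under
$\Sigma$ and under $R$, where $r$ multiplies $\mu$ by $\hat r$. Modulo any
power of $\varpi$, the restrictions of the $e_{a_i}-1$ to $\tX^\flat$ are
power series without constant term in some $T^{1/p^j}$. Hence restriction
maps $\cA$ to $N$, without increasing norms. This map is injective, because
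the values of $\int e_a\,d\mu$ on $V_0$ determine $\mu$ by Lem.
\ref{lem-fourier}. We regard $\cA$ as a subring of $N$.

\begin{prop}\label{prop-measures}
One has $\cA=\{f\in N: Jf=0\}$.
\end{prop}
\begin{proof}
Clearly $J\cA=0$. Suppose $Jf=0$. By Lem. \ref{lem-fourier} the bounded
linear form $r\mapsto(rf)(0)$ on $R$ equals $\int\hat r\,d\mu$ for a bounded
measure $\mu$. So $f$ and $\int e_a\,d\mu$ agree on $V_0$. They are equal by
Cor. \ref{cor-sup}.
\end{proof}

\begin{cor}\label{cor-ASclosed}
If $h\in N$ and $h^p-h\in\cA$, then $h\in\cA$.
\end{cor}
\begin{proof}
Let $u=h^p-h$. For $t$ in a small open subgroup of $\Pi$, the element
$tu-u$ has norm $<1$ in $\cA$. Then
$w_t=-\sum_{i\geq0}(tu-u)^{p^i}$ lies in $\cA$ and satisfies
$w_t^p-w_t=tu-u$. The element $th-h$ of the domain $N$ satisfies the same
equation. So $th-h\in w_t+\bbF_p\subset\cA$. Therefore $rh$ is fixed by all
these $t$, for every $r\in J$. It is constant by Lem. \ref{lem-constant}.
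Now apply (\ref{equ-principle}) and the proposition.
\end{proof}

\subsection{Almost invariant functions}

For $f\in N_0$ we define the {\it defect}
$$\df(f)=\inf_H\ \sup_{g\in H}\|gf-f\|,$$
where $H$ runs through the open subgroups of $G$. For $r\in R$ we have
$grg^{-1}=\sum_vg(r_v)U^{\chi(g)v}$ as operators on $N_0$, where $U^w$ denotes
translation by $w$ for any $w\in V$. By (\ref{equ-lip}) this tends to $r$ in
operator norm as $g\to1$. Consequently
\begin{equation}\label{equ-defect}
\df(rf)\leq\|r\|\,\df(f).
\end{equation}
In particular $\df(\lambda f)=|\lambda|\,\df(f)$ for $\lambda\in F$.

\begin{lemma}\label{lem-contraction}
Let $f\in N_0$ with $\df(f)<|\varpi|^{p^2}\|f\|$. Then
$\|rf\|\leq|\varpi|^{1/2}\|f\|$ for every $r\in J_i$ with $\|r\|\leq1$.
\end{lemma}
\begin{proof}
The value group of $F$ is dense. So it suffices to prove
$\|rf\|\leq|\varpi|^{1/2}$ under the following hypothesis: $\|f\|\leq1$, and
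there is a finite extension $E/K$ such that $gf\equiv f$ mod $\varpi^{p^2}$
for all $g\in\Gal(\bar K/E)$. By (\ref{equ-galois}) we then have, for these
$g$,
\begin{equation}\label{equ-values}
g(f(v))\equiv f(\chi(g)v)\mod\varpi^{p^2}\qquad(v\in V).
\end{equation}
By (\ref{equ-lip}) and (\ref{equ-k}), the class of $f(v)$ mod $\varpi^{p^2}$
depends only on $v$ mod $p^k\Pi$.

Let $v\in p^{k-m}\Pi$. Then $f(v)$ is fixed by $\Gal(\bar K/E_m)$ modulo
$\varpi^{p^2}$. So $(f(v)^{1/p^2})^\sharp$ is fixed modulo $p$, and its
$p^2$-th power $f(v)^\sharp$ is fixed modulo $p^3$. By Thm. \ref{thm-ax}
there is $y\in o_{E_m}$ with
$$f(v)=y\quad\text{in }o_F/\varpi=o_C/p.$$
By Lem. \ref{lem-tate} there is $m_0$, depending only on $E$, such that for
$m\geq m_0$ we may write
$$y=\sum_by_b\,\zeta_{p^m}^b,\qquad y_b\in E_{m_0},\quad
|y_b|\leq|p|^{-1/2}.$$

Modulo $\varpi$, the element $r$ is a finite sum $\sum_{j\in\bbZ}r_jU^{jw}$
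with $w=p^{k-n}t_i$ for some $n\geq1$. Choose $c_j\in o_C$ with $c_j=r_j$ in
$o_C/p$. As $a$ runs through $\Lambda$, the number $w(a)$ runs through
$p^{-n}\bbZ_p$. So $r\in J$ gives
\begin{equation}\label{equ-vanish}
\sum_jc_j\zeta^j\in p\,o_C\qquad\text{for all }\zeta\in\mu_{p^n}.
\end{equation}

Let $S=p^k(t_i+p^n\Pi)$ and $v\in p^{-m}S$. Then $v\in p^{k-m}\Pi$ and
$p^{m-n}v\equiv w$ mod $p^k\Pi$. If $m$ is large, there are
$g_j\in\Gal(\bar K/E_{m_0})$ with $\chi(g_j)=1+jp^{m-n}$. They satisfy
$\chi(g_j)v\equiv v+jw$ mod $p^k\Pi$. By (\ref{equ-values}), the class of
$(rf)(v)$ in $o_C/p$ is therefore represented by
$$\sum_jc_j\,g_j(y)=\sum_by_b\,\zeta_{p^m}^b\sum_jc_j\,\zeta_{p^n}^{jb}.$$
By (\ref{equ-vanish}) this has absolute value at most $|p|^{1/2}$. Thus
$|rf|\leq|\varpi|^{1/2}$ on $p^{-m}S$ for all large $m$, and Prop.
\ref{prop-cone} applies.
\end{proof}

The next estimate does not involve $\|f\|$. This is essential, since we shall
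apply it to an unbounded family of functions.

\begin{prop}\label{prop-key}
There is a constant $c_2$ such that
$$\|rf\|\leq c_2\,\|r\|\,\df(f)\qquad\text{for all }r\in J,\ f\in N_0.$$
\end{prop}
\begin{proof}
By Lem. \ref{lem-fourier} we may assume that $r\in J_i$ and $\|r\|=1$. Put
$B=|\varpi|^{-p^2}\df(f)$. For $l\geq0$ let $s=r^{1/p^l}$, which lies in $J_i$
and has norm $1$. By (\ref{equ-defect}) each $s^nf$ has defect at most
$\df(f)$. So the lemma gives
$$\|s^{n+1}f\|\leq\max(B,\ |\varpi|^{1/2}\|s^nf\|).$$
After $p^l$ steps we find $\|rf\|\leq\max(B,|\varpi|^{p^l/2}\|f\|)$. Now let
$l$ tend to infinity.
\end{proof}

\subsection{An extension property}

\begin{prop}\label{prop-extension}
Let $\beta:J\to N_0$ be a bounded $R$-linear map. There is $b\in N$ such that
$\beta(r)=rb$ for all $r\in J$.
\end{prop}
\begin{proof}
For $r\in R$ let $|r|_j\leq\|r\|$ be its operator norm on $N_j$. We need two
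facts about these norms.

First, the map $\Theta(f)=(f\circ[p]^{-1})^p$ is a bijection
$N_j\to N_{j+d-1}$ with $\|\Theta f\|=\|f\|^p$. It satisfies
$\Theta(\lambda U^vf)=\lambda^pU^{pv}\Theta(f)$, and hence
$\Theta(rf)=r^p\Theta(f)$. Therefore
\begin{equation}\label{equ-frob}
|r^p|_{j+d-1}=|r|_j^{\,p}.
\end{equation}

Second, let $c_0$ be the space of null sequences in $F$, whose dual we
identify with $N_j$ by means of coefficients. The sequence
$\iota_j(r)=\big((rT^{n/p^j})(0)\big)_{n\geq0}$ lies in $c_0$, and its pairing
with $f\in N_j$ is $(rf)(0)$. This is clear for $r=U^v$ and follows in general
by continuity. Since $r$ commutes with the translations by all points of
$D(F)$, we have $\|\iota_j(r)\|=|r|_j$.

Now let $\beta:J\to N_j$ be $R$-linear of norm $\leq M$, and put $j'=j+d-1$.
For $r\in J$ we have $\beta(r)=(r^{1/p})^{p-1}\beta(r^{1/p})$. So
(\ref{equ-frob}) gives
$$\|\beta(r)\|\leq M\,|r|_{j'}^{1-1/p}\,\|r\|^{1/p}
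\leq M\big(|r|_{j'}\,\|r\|\big)^{1/2}
\leq M\max\big(4|r|_{j'},\tfrac14\|r\|\big).$$
Give $c_0\oplus R$ the norm $\max(4\|\cdot\|,\frac14\|\cdot\|)$, and embed $J$
in it by $r\mapsto(\iota_{j'}(r),r)$. The linear form $r\mapsto\beta(r)(0)$ has
norm $\leq M$ on this subspace. By Thm. \ref{thm-hb} it has an extension of
norm $\leq2M$. So there is $b_0\in N_{j'}$ with $\|b_0\|\leq8M$ such that
$\beta_1(r)=\beta(r)-rb_0$ satisfies
$$|\beta_1(r)(0)|\leq\tfrac12M\|r\|\qquad(r\in J).$$
The map $\beta_1:J\to N_{j'}$ is $R$-linear, so
$\beta_1(r)(v)=\beta_1(U^vr)(0)$ for $v\in V_0$. By Cor. \ref{cor-sup} it has
norm $\leq M/2$.

We repeat the construction with $\beta_1$, and so on. This yields
$b_0,b_1,\ldots\in N$ with $\|b_n\|\leq8M/2^n$, and their sum has the required
property.
\end{proof}

\begin{lemma}\label{lem-tensor}
The multiplication $m:J\otimes_RJ\to J$ is bijective.
\end{lemma}
\begin{proof}
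It is surjective since $J=J^2$. The source is a commutative ring without unit,
of characteristic $p$, in which $\xi\xi'=m(\xi)\xi'$. An element
$\xi=\sum s_i\otimes r_i$ is the $p$-th power of
$\xi_1=\sum s_i^{1/p}\otimes r_i^{1/p}$. If $m(\xi)=0$, then $m(\xi_1)=0$
because $R$ is reduced. So $\xi=\xi_1^p=0$.
\end{proof}

\section{Extension of cyclic coverings}

Define operators $\partial_n$ on $N_0$ by
$$u(T\oplus Y)=\sum_{n\geq0}(\partial_nu)(T)\,Y^n.$$
They are $F$-linear of norm $\leq1$. They commute with translations, and hence
with $R$. The value $(\partial_nu)(0)$ is the coefficient of $T^n$ in $u$. In
particular, $u$ is constant if $\partial_nu=0$ for all $n\geq1$. We have
\begin{equation}\label{equ-hasse}
\partial_n(u^p)=(\partial_{n/p}\,u)^p.
\end{equation}
Here and below, a symbol with a nonintegral index is zero. Finally,
$$(gu)(T\oplus Y)=\sum_ng(\partial_nu)(T)\,[\tau(g)](Y)^n\qquad(g\in G).$$
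In characteristic $p$ we have $[\tau(g)](Y)\equiv Y$ mod $Y^{n+1}$ for $g$ close
to $1$. So each $\partial_n$ commutes with an open subgroup of $G$, which
depends on $n$.

\vskip8pt

Let a $\bbZ/p$-torsor on $\fX$ be given. Choose a datum $(f,h)$ for it as in
Prop. \ref{prop-bounded}, and put $M=\max(1,\|f\|)$. The formal solution
$-\sum f^{p^i}$ of $z^p-z=f$ need not converge, but its derivatives do. For
$n\geq1$ we put
$$z_n=-\sum_{i\geq0}\partial_n(f^{p^i})\in N_0.$$
By (\ref{equ-hasse}) the sum is finite, and
\begin{equation}\label{equ-zn}
z_{n/p}^{\,p}-z_n=\partial_nf.
\end{equation}

\begin{lemma}\label{lem-zn}
One has $\|rz_n\|\leq c_2M\|r\|$ for all $r\in J$ and all $n\geq1$.
\end{lemma}
\begin{proof}
If $g\in G$ commutes with $\partial_n$, then (\ref{equ-datum}) gives
$$gz_n-z_n=-\sum_{i\geq0}\partial_n\big(h_g^{p^{i+1}}-h_g^{p^i}\big)
=\partial_nh_g.$$
So $\df(z_n)\leq M$, and Prop. \ref{prop-key} applies.
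\end{proof}

\begin{prop}\label{prop-b}
There is $b\in N$ such that $rb\in N_0$ and $\partial_n(rb)=rz_n$ for all
$r\in J$ and $n\geq1$.
\end{prop}
\begin{proof}
For $r\in J$ put
$$\beta_0(r)=\sum_{n\geq1}(rz_n)(0)\,T^n.$$
By the lemma this is an element of $N_0$ of norm $\leq c_2M\|r\|$. We claim that
\begin{equation}\label{equ-beta}
\partial_n\beta_0(r)=rz_n\qquad(n\geq1).
\end{equation}
Let $u_j=-\sum_{i<j}f^{p^i}$. If $p^j\nmid n$, then $z_n=\partial_nu_j$. So
$\beta_0(r)$ and $ru_j$ have the same coefficient at $T^n$ whenever
$p^j\nmid n$. Their difference is thus a $p^j$-th power in $N_0$. By
(\ref{equ-hasse}) this proves (\ref{equ-beta}) for $p^j\nmid n$, and $j$ was
arbitrary.

By (\ref{equ-beta}) the map $J\to N_0/F$ induced by $\beta_0$ is $R$-linear.
Since $J$ kills $F$, the map $J\times J\to N_0$, $(s,r)\mapsto s\beta_0(r)$, is
$R$-bilinear. By Lem. \ref{lem-tensor} there is an $R$-linear map
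$\beta:J\to N_0$ with $\beta(sr)=s\beta_0(r)$. The formula
$$\beta(r)=(r^{1/p})^{p-1}\beta_0(r^{1/p})$$
shows that $\beta$ is bounded and that $\beta(r)-\beta_0(r)$ is constant. Now
take $b$ from Prop. \ref{prop-extension}.
\end{proof}

Let $(f',h')$ be the datum (\ref{equ-change}) formed with this $b$.

\begin{prop}\label{prop-inA}
The functions $f'$ and $h'_\sigma$ lie in $\cA$.
\end{prop}
\begin{proof}
Let $r=\sum r_vU^v\in J$ and put $s=\sum r_v^{1/p}U^v$. Then $r(u^p)=(su)^p$ for
all $u\in N$. Moreover $\hat s(a)^p=\hat r(pa)$, so that $s\in J$. Hence
$$rf'=rf-(sb)^p+rb$$
lies in $N_0$. For $n\geq1$, Prop. \ref{prop-b}, (\ref{equ-hasse}) and
(\ref{equ-zn}) give
$$\partial_n(rf')=r\partial_nf-(sz_{n/p})^p+rz_n
=r\big(\partial_nf-z_{n/p}^{\,p}+z_n\big)=0.$$
So $Jf'\subseteq F$. By (\ref{equ-principle}) and Prop. \ref{prop-measures} we
get $f'\in\cA$. Finally, $h'_\sigma\in N$ and
$(h'_\sigma)^p-h'_\sigma=\sigma f'-f'\in\cA$. So $h'_\sigma\in\cA$ by Cor.
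\ref{cor-ASclosed}.
\end{proof}

\begin{thm}\label{thm-lefschetz}
Every $\bbZ/p$-torsor on $\fX$ is the restriction of a $\bbZ/p$-torsor on $\fB$.
\end{thm}
\begin{proof}
By Prop. \ref{prop-inA} we may view $f'$ and $h'_\sigma$ as functions on
$\tB^\flat$. The cocycle identity and (\ref{equ-datum}) hold there, because
$\cA\to N$ is injective and equivariant. It remains to see that $h'$ is
continuous. Since $h'$ is a cocycle, it suffices to do so at $\sigma=1$.

Let $W\subset\tB^\flat$ be a closed polydisc around the origin. As $\sigma\to1$,
the function $\sigma f'-f'$ tends to zero uniformly on $W$. Since $W$ is
connected, for $\sigma$ close to $1$ we have
$$h'_\sigma=\alpha_\sigma-\sum_{i\geq0}(\sigma f'-f')^{p^i}\quad\text{on }W,
\qquad\alpha_\sigma\in\bbF_p.$$
The origin lies in $\tX^\flat$, where $h'$ is continuous. So $h'_\sigma(0)\to0$,
which forces $\alpha_\sigma=0$ for $\sigma$ close to $1$. Thus $h'_\sigma\to0$
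uniformly on $W$. Hence $(f',h')$ is a datum on $\fB$, and its torsor restricts
to the given one.
\end{proof}

\section{The Picard group}

\subsection{Torsion}

\begin{prop}\label{prop-torsionfree}
The group $\Pic(\fX)$ is torsion free.
\end{prop}
\begin{proof}
It is a pro-$p$ group by Lem. \ref{lem-prop}. So let $\cL$ be a line bundle whose
$p$-th power is trivial. By taking norms one sees that an extension of the ground
field of degree prime to $p$ is injective on the $p$-torsion of Picard groups. We
may therefore assume that $\zeta_p\in K$. By the Kummer sequence, $\cL$ is
associated with a torsor under $\mu_p\simeq\bbZ/p$. By Thm. \ref{thm-lefschetz},
$\cL$ extends to a line bundle $\cL'$ on $\fB$ whose $p$-th power is trivial.

Let $\pi_K$ be a uniformizer of $K$ and let $l$ be prime to $p$. Over
$K(\pi_K^{1/l})$, the ring of the closed polydisc of radius $|\pi_K|^{1/l}$ is a
Tate algebra, which is factorial \cite[Thm. 5.2.6/1]{BGR}. So $\cL'$ is trivial on
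this polydisc. Every $\fX_n$ lies in such a polydisc. Hence $\cL$ is trivial by
(\ref{equ-limit}).
\end{proof}

\subsection{Residues}

We call a meromorphic function $\phi$ on $\fX$ {\it moderate} if it has finitely
many poles and is bounded on some annulus $\rho<|Z|<1$ of $\fX_C$. On this annulus
it has an expansion $\sum_{n\in\bbZ}a_nZ^n$, and we put
$$\|\phi\|=\sup_n|a_n|=\limsup_{|Z(x)|\to1}|\phi(x)|.$$
Let $\omega_0$ be a nonzero invariant differential on $\fX$. Over $C$ it is a
constant multiple of $u(Z)\,dZ$ with $u\in o[[Z]]^\times$. The trace estimate in
the following proof is of the kind that appears in the $\psi$-integrality
criterion of Ardakov and Berger \cite[\S1.4]{AB}.

\begin{lemma}\label{lem-residue}
If $\phi$ is moderate, the residues of $\phi\,\omega_0$ at the points of $\fX(C)$
add up to zero.
\end{lemma}
\begin{proof}
We may enlarge $K$ so that $\zeta_p\in K$. Write $\bar v\in V/\Pi\subset\fX(C)$ for
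the class of $v\in V$. Let $t\in\Pi\setminus p\Pi$, let $\eta\in\fX(K)$ be the class
of $t/p$, and let $S=t+p\Pi$.

We first note that Prop. \ref{prop-cone} implies
\begin{equation}\label{equ-cone0}
\limsup_{m\to\infty}\ \sup_{v\in p^{-m}S}|\phi(\bar v)|=\|\phi\|
\end{equation}
for every moderate $\phi\neq0$. Indeed, multiply $\phi$ by an element of $C$ so that
$|\pi|<\|\phi\|\leq1$. Up to a function bounded by $|\pi|$ near the boundary, $\phi$
equals $Z^{-l}\psi$ with $\psi\in o_C[[Z]]$ and $l\geq0$. On $p^{-m}S$ the absolute
value $|Z(\bar v)|$ tends to $1$. The elements $Z(\bar v)$ and $T(v)$ have the same
image in $o_C/\pi$. So it suffices to apply Prop. \ref{prop-cone} to a lift of $\psi$
mod $\pi$ to $o_F[[T]]$.

Now consider the moderate function
$\phi_\eta(x)=\sum_{j=0}^{p-1}\phi(x+j\eta)$. If $v\in p^{-m}S$, then $\bar v$ is
rational over $K_m$ and $\bar v+j\eta=(1+jp^{m-1})\bar v$. Since $\phi$ is defined over
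$K$, we get
$$\phi_\eta(\bar v)=\Tr_{K_m/K_{m-1}}\,\phi(\bar v)$$
for large $m$. By Lem. \ref{lem-tate} and (\ref{equ-cone0}) this gives
$\|\phi_\eta\|\leq|p|\,\|\phi\|$. Applying this successively to a basis of $\fX[p]$, we
obtain
$$\Big\|\sum_{\eta\in\fX[p]}\phi(\,\cdot+\eta)\Big\|\leq|p|^d\,\|\phi\|.$$

Write the trace of $\phi\,\omega_0$ along the finite \'etale map $[p]$ as
$\phi_1\omega_0$. Since $[p]^*\omega_0=p\,\omega_0$, we have
$\phi_1(px)=p^{-1}\sum_{\eta\in\fX[p]}\phi(x+\eta)$. So $\phi_1$ is moderate and
$\|\phi_1\|\leq|p|^{d-1}\|\phi\|$. The trace preserves the sum of the residues. This sum
is the coefficient of $dZ/Z$ in the expansion near the boundary, so it is bounded by a
fixed multiple of $\|\phi\|$. As $d\geq2$, iteration shows that it vanishes.
\end{proof}

\begin{prop}\label{prop-independent}
The classes of the closed points of $\fX$ are linearly independent over $\bbZ_p$ in
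$\Pic(\fX)$.
\end{prop}
\begin{proof}
Suppose that $\sum_in_i[x_i]=0$, with finitely many distinct closed points $x_i$ and
$n_i\in\bbZ_p$. Let $x$ run through the points of $\fX(C)$ above the $x_i$, and write
$i(x)$ for the corresponding index. Since the $\Pic(\fX_n)$ are finite $p$-groups, there
are integers $m_{i,n}$, tending to $n_i$ in $\bbZ_p$, such that for large $n$ the divisor
$\sum_im_{i,n}x_i$ belongs to a meromorphic function $f_n$ on $\fX_n$. Over $C$, the
function $f_n$ is the product of a unit and powers of the $Z-Z(x)$. Hence
$$\frac{df_n}{f_n}=\sum_x\frac{m_{i(x),n}\,dZ}{Z-Z(x)}+g_n\,dZ,$$
where $g_n$ is analytic and bounded by $1/\rho_n$ on $|Z|\leq\rho_n$.

So on each $\fX_j$ these forms are a bounded sequence of sections of the coherent sheaf
$\Omega^1(\sum_ix_i)$. Restriction of sections from $\fX_{j+1}$ to $\fX_j$ is a compact
operator, as it is for the ambient polydiscs, and $K$ is locally compact. Therefore a
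subsequence converges on every $\fX_j$. Its limit $\omega$ is defined over $K$, and over
$C$
$$\omega=\sum_x\frac{n_{i(x)}\,dZ}{Z-Z(x)}+g\,dZ,\qquad g\in o_C[[Z]].$$
Thus $\delta_a\omega/\omega_0$ is moderate for every $a\in o$. Lem. \ref{lem-residue}
gives
$$\sum_xn_{i(x)}\,\delta_a(x)=0\qquad(a\in o).$$
The maps $a\mapsto\delta_a(x)$ are distinct characters of $o$, so they are linearly
independent. Hence all $n_i$ vanish.
\end{proof}

\subsection{The structure theorem}

\begin{thm}\label{thm-main}
Let $\bbQ_p\subsetneq L\subseteq K$ be finite extensions and let $\fX$ be the character
variety of $o_L$ over $K$. Then $\Pic(\fX)$ is isomorphic, as a topological group, to
$\prod_{\bbN}\bbZ_p$. The classes of the closed points form a basis of a dense free
$\bbZ_p$-submodule.
\end{thm}
\begin{proof}
By (\ref{equ-limit}) and Lem. \ref{lem-prop}, the Pontryagin dual of $\Pic(\fX)$ is a
countable $p$-primary torsion group. It is divisible by Prop. \ref{prop-torsionfree}. So
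it is a direct sum of at most countably many copies of $\bbQ_p/\bbZ_p$. Their number is
infinite by Prop. \ref{prop-independent}. The span of the closed points is free by the
same proposition. It is dense because it maps onto each $\Pic(\fX_n)$.
\end{proof}

Recall that $\cO(\fX)=D(o,K)$ \cite[Thm. 2.3]{ST}. By \cite[\S1.1]{BSX} its nonzero closed
ideals are exactly its invertible ideals, and its finitely generated projective modules
correspond to the vector bundles on $\fX$. Each nonzero module of this kind is the sum of
a free module and an invertible ideal.

\begin{cor}
One has $K_0(D(o,K))\simeq\bbZ\oplus\prod_{\bbN}\bbZ_p$. A closed ideal of $D(o,K)$ is
principal if one of its positive powers is principal, or if it becomes principal over a
finite extension of $K$. For any finite \'etale covering $\fY\to\fX$, the module
$\cO(\fY)$ is free over $D(o,K)$.
\end{cor}
\begin{proof}
Projective modules are classified by rank and determinant, which gives the first
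assertion. In the second, the class of a nonzero ideal is torsion in either case. In the
third, the trace form trivializes the square of the determinant of $\cO(\fY)$.
\end{proof}

We finally return to the forms $\fX_n$ of closed discs.

\begin{cor}
Every finite abelian $p$-group is a quotient of $\Pic(\fX_n)$ for all large $n$. Given $n$
and $s$, there is $m\geq n$ such that every line bundle on $\fX_m$ of order dividing $p^s$
is trivial on $\fX_n$.
\end{cor}
\begin{proof}
A finite abelian $p$-group is a continuous quotient of $\prod_{\bbN}\bbZ_p$, and the
quotient map factors through $\Pic(\fX_n)$ for large $n$. For the second assertion, the
finite groups $\Pic(\fX_m)[p^s]$ have inverse limit zero. So their images in $\Pic(\fX_n)$
are eventually zero.
\end{proof}

\appendix

\section{Results from nonarchimedean analysis}

\subsection{Banach spaces}

A Banach space is {\it of countable type} if it has a dense subspace of at most countable
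dimension. Such spaces have the following Hahn--Banach property, even if the ground field
is not spherically complete \cite[Thm. 3.16]{vanRooij}.

\begin{thm}\label{thm-hb}
A linear form of norm $\leq M$ on a subspace of a Banach space of countable type extends to
a linear form of norm $\leq2M$ on the whole space.
\end{thm}

The next result is the surjectivity of the $p$-adic Fourier transform, in its isometric
form. It is due to Fresnel and de Mathan \cite{FdM}; see also \cite{Berger}.

\begin{thm}\label{thm-fdm}
Every continuous function $\bbZ_p\to C$ of supremum norm $<1$ can be written as
$x\mapsto\sum_{\zeta\in\mu_{p^\infty}}c_\zeta\,\zeta^x$ with $c_\zeta\in o_C$ and
$c_\zeta\to0$.
\end{thm}

\subsection{Cyclotomic extensions}

Let $E$ be a finite extension of $\bbQ_p$. The theorem of J. Ax \cite{Ax} says that an
algebraic number which is congruent to its conjugates over $E$ modulo $p^s$ is congruent to
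an element of $E$ modulo $p^{s-p/(p-1)^2}$. Since $p/(p-1)^2\leq2$ and $\bar E$ is dense in
$C$, it has the following special case.

\begin{thm}\label{thm-ax}
If $x\in o_C$ is fixed by $\Gal(\bar E/E)$ modulo $p^3$, then $x\in o_E+p\,o_C$.
\end{thm}

The last lemma is a standard consequence of J. Tate's result that the valuation of the
different of $E_m/\bbQ_p(\mu_{p^m})$ tends to zero \cite[\S3.2]{Tate}.

\begin{lemma}\label{lem-tate}
For every $\theta>0$ there is $m_0$ such that each $y\in o_{E_m}$, for $m\geq m_0$, is a
finite sum $\sum_by_b\,\zeta_{p^m}^b$ with $y_b\in E_{m_0}$ and $|y_b|\leq p^\theta$. The
upper limit of the operator norms of $\Tr_{E_m/E_{m-1}}$ is at most $|p|$.
\end{lemma}
\begin{proof}
Choose $m_0$ such that the degree of $E_m/\bbQ_p(\mu_{p^m})$ is constant for $m\geq m_0$,
and such that its different for $m=m_0$ has valuation at most $\theta$. Let $(x_i)$ be an
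integral basis for $m=m_0$, and let $(x_i^*)$ be the dual basis for the trace form. Then
$|x_i^*|\leq p^\theta$. These remain dual bases for all $m\geq m_0$. So
$y=\sum_i\Tr(yx_i)\,x_i^*$ with $\Tr(yx_i)\in\bbZ_p[\zeta_{p^m}]$, which proves the first
assertion.

For large $m$, the trace of $\zeta_{p^m}^b$ from $E_m$ to $E_{m-1}$ is $0$ or
$p\,\zeta_{p^m}^b$. So this trace is bounded by $p^\theta|p|$ on $o_{E_m}$. The second
assertion follows, because the absolute value of a uniformizer of $E_m$ tends to $1$.
\end{proof}

\end{document}
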